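\documentclass[12pt,reqno]{amsart}

\usepackage[textheight=22cm,textwidth=16.6cm,headsep=1cm,centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2}\par\nopagebreak}

\begin{document}

\title[A short proof of regularity up to dimension 9]
{A short proof of the regularity of\\ stable solutions up to dimension 9}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cabr\'e, Figalli, Ros-Oton, and Serra: {\it in dimension $n\le 9$, the H\"older norm of a stable solution of $-\Delta u=f(u)$ is controlled by its $L^1$ norm}. We obtain both the interior estimate and the global estimate in $C^3$ domains, together with the higher integrability of the gradient in every dimension.

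Boundary H\"older regularity is the hardest part of the known proofs. Here it follows from one test function in the stability inequality, modelled on $(x\cdot\nabla u-\alpha u)|x|^{1-n/2-\alpha}$. As a by-product, the global estimates hold without assuming that $f$ is convex.
\end{abstract}

\maketitle
{\small
\tableofcontents
}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and let $f:\R\to\R$ be locally Lipschitz. The solutions of
\begin{equation}\label{eq:PDE}
-\Delta u=f(u)\qquad\text{in }\Omega
\end{equation}
are the critical points of $\int_\Omega\big(\frac12|\nabla u|^2-F(u)\big)\,dx$, where $F(t):=\int_0^tf$. A solution is {\it stable} when the second variation of this energy has a sign:
\begin{equation}\label{eq:stab}
\int_\Omega f'_-(u)\,\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx\qquad\text{for all }\xi\in C_c^\infty(\Omega).
\end{equation}
Here, following \cite{CFRS}, $f'_-(t):=\liminf_{h\to0}\big(f(t+h)-f(t)\big)/h$. By a {\it stable weak solution} we mean a function $u\in W^{1,2}(\Omega)$, with $f(u)$ and $f'_-(u)$ locally integrable, that satisfies \eqref{eq:stab} and solves \eqref{eq:PDE} in the sense of distributions.

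For $n\ge10$ stability does not prevent singularities, since $-2\log|x|$ is then a stable weak solution in $B_1$ with $f(t)=2(n-2)e^t$. Brezis \cite{Br} asked what happens in lower dimensions for convex, nondecreasing, superlinear nonlinearities. Boundedness was established
\begin{itemize}
\item for $n\le9$ and exponential or power nonlinearities, by Crandall and Rabinowitz \cite{CR};
\item for $n\le3$, by Nedev \cite{Ned};
\item for $n\le9$ and radial solutions, by Cabr\'e and Capella \cite{CC};
\item for $n=4$, by Cabr\'e \cite{C10} in convex domains and by Villegas \cite{Vil} in general;
\item for $n\le9$ in full generality, by Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS}.
\end{itemize}

The proof in \cite{CFRS} relies on compactness. At the boundary it needs a closedness theorem for stable solutions with varying nonlinearities, a Liouville theorem in the half-space, and a blow-up argument. Two further proofs have been given since.
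\begin{itemize}
\item Cabr\'e \cite{C-rad,C-exp} replaced compactness by two ``radial Poincar\'e inequalities'', which bound $u$ in $L^1$ by its radial derivative. The boundary inequality is the delicate one. It is proved in a half-ball, by averaging over dilations, and it uses Hessian estimates and the convexity of $f$. Erneta \cite{Ern} carried this method over to $C^{1,1}$ domains.
\item Huang, Zhou, and Zou \cite{HZZ} recently proved interior estimates for nonlinearities of arbitrary sign, using among other tools the Michael--Simon inequality and weak type bounds for singular integrals. They also give a shorter proof of the interior radial Poincar\'e inequality, and they announce a sequel on boundary regularity.
\end{itemize}

The purpose of this paper is to prove the main results of \cite{CFRS} by a much shorter route. Apart from classical linear theory and the inequalities of Sobolev, Poincar\'e, and Morrey, the a priori estimates use only integration by parts.

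\subsection{Main results}
Throughout the paper we set
\[
q:=\frac{2n}{n-1}>2\qquad(q:=\infty\ \text{ if }n=1).
\]
The first statement is \cite[Theorem 1.2]{CFRS}, with an explicit exponent for the gradient. This exponent was obtained in \cite[Theorem 1.1]{HZZ}.

\begin{theorem}\label{thm:int}
Let $f$ be locally Lipschitz and nonnegative, and let $u\in C^2(B_1)$ be a stable solution of $-\Delta u=f(u)$ in $B_1\subset\R^n$.

Then
\begin{equation}\label{eq:int-grad}
\|\nabla u\|_{L^q(B_{1/2})}\le C\|u\|_{L^1(B_1)}
\end{equation}
and, if $n\le9$,
\begin{equation}\label{eq:int-hold}
\|u\|_{C^\alpha(\overline B_{1/2})}\le C\|u\|_{L^1(B_1)}.
\end{equation}
The constants $\alpha>0$ and $C$ depend only on $n$.
\end{theorem}

The second statement contains \cite[Theorem 1.5]{CFRS}, where $f$ is in addition required to be convex. To our knowledge, the H\"older estimate is new for nonconvex $f$.

\begin{theorem}\label{thm:glob}
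Let $\Omega\subset\R^n$ be a bounded $C^3$ domain, and let $f$ be locally Lipschitz, nonnegative, and nondecreasing. Let $u\in C^0(\overline\Omega)\cap C^2(\Omega)$ be a stable solution of \eqref{eq:PDE} with $u=0$ on $\partial\Omega$.

Then
\begin{equation}\label{eq:glob-grad}
\|\nabla u\|_{L^q(\Omega)}\le C\|u\|_{L^1(\Omega)}
\end{equation}
and, if $n\le9$,
\begin{equation}\label{eq:glob-hold}
\|u\|_{C^\alpha(\overline\Omega)}\le C\|u\|_{L^1(\Omega)}.
\end{equation}
The exponent $\alpha>0$ depends only on $n$, and $C$ only on $\Omega$.
\end{theorem}

\begin{remark}
Monotonicity cannot be dropped. For $f(t)=k^2(1-t)_+$ the solution $u_k$ of the Dirichlet problem is stable, since $f'_-\le0$. It takes values in $[0,1]$ and tends to $1$ in $\Omega$ as $k\to\infty$. Hence both \eqref{eq:glob-grad} and \eqref{eq:glob-hold} fail.
\end{remark}

From Theorem \ref{thm:glob} we recover the boundedness of weak solutions, \cite[Corollary 1.6]{CFRS}.

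\begin{corollary}\label{cor:weak}
Let $n\le9$ and let $\Omega\subset\R^n$ be a bounded $C^3$ domain. Let $f$ be nonnegative, nondecreasing, and convex, with $f(t)/t\ge\sigma(t)$ for $t>0$, where $\sigma(t)\to+\infty$ as $t\to+\infty$.

Then every stable weak solution $u\in W^{1,2}_0(\Omega)$ of \eqref{eq:PDE} satisfies $\|u\|_{L^\infty(\Omega)}\le C$, with $C$ depending only on $\sigma$ and $\Omega$.
\end{corollary}

We do not revisit the Morrey estimates of \cite{CFRS} for $n\ge10$, nor the extensions to rougher domains and to sign-changing nonlinearities in \cite{Ern,HZZ}.

\subsection{Application: extremal solutions}
Let $\Omega$ be smooth, and let $f:[0,+\infty)\to(0,+\infty)$ be of class $C^1$, nondecreasing, and superlinear at infinity. It is classical (see \cite{Dup}) that there is $\lambda^\star\in(0,+\infty)$ with the following property. For $0<\lambda<\lambda^\star$, the Dirichlet problem for $-\Delta u=\lambda f(u)$ has a minimal classical solution $u_\lambda>0$, which is stable, and $u_\lambda$ increases to the {\it extremal solution} $u^\star$ as $\lambda\uparrow\lambda^\star$.

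By Lemma \ref{lem:L1}, the norms $\|u_\lambda\|_{L^1(\Omega)}$ remain bounded as $\lambda\uparrow\lambda^\star$. Theorem \ref{thm:glob}, with $f$ extended by $f(0)$ to negative values, then gives $u^\star\in W^{1,2}_0(\Omega)\cap W^{1,q}(\Omega)$ for all $n$, and $u^\star\in C^\alpha(\overline\Omega)$ for $n\le9$. For convex $f$ this is the answer given in \cite{CFRS} to the questions of Brezis \cite{Br} and of Brezis and V\'azquez \cite{BV}.

\subsection{Idea of the proofs}
Let $Q$ be the symmetric bilinear form associated with \eqref{eq:stab}. For $3\le n\le9$ and a small $\alpha>0$, put $a=n-2+2\alpha$, $\eta=|x|^{-a/2}$, and
\[
E=\int|x|^{-a}|\nabla u|^2\,dx,\qquad R=\int|x|^{-a-2}|x\cdot\nabla u|^2\,dx.
\]
By Morrey's lemma, it suffices to bound $E$ for every choice of the origin. In this sketch we omit lower order terms. The starting point is the computation of \cite[Lemma 2.1]{CFRS}, which for $n\le 9$ gives
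\begin{equation}\label{eq:idea1}
0\le Q(\eta\,x\cdot\nabla u)\le2\alpha E-R.
\end{equation}
What is missing is a control of $E$ by $R$.

In the interior we use, as \cite{CFRS} does, the inequality of Sternberg and Zumbrun \cite{SZ}. It leads to an $L^1$ bound for $|\nabla u||D^2u|$, which is also known from \cite{CFRS,C-exp}. We read this bound as $|\nabla u|^2\in W^{1,1}$ and apply the Sobolev inequality. The outcome is a reverse H\"older inequality for $\nabla u$, with no need for level sets or for an absorption lemma. A few lines on superharmonic functions then give $E\le CR$, and \eqref{eq:idea1} bounds $E$ as soon as $\alpha$ is small. These lines play the role of the radial Poincar\'e inequality of \cite{C-rad,HZZ}, but we need them only in balls, because no hole-filling follows.

At the boundary superharmonicity is not enough, as the function $x_n/|x|$ shows. This is the source of the difficulties in \cite{CFRS,C-rad}. We bypass them by changing the test function. The linearized operator sends $x\cdot\nabla u$ to $2\Delta u$, an identity also exploited in \cite{C-rad}. Pairing it with $u$ produces the {\it full} gradient:
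\[
Q(\eta\,x\cdot\nabla u,\,\eta u)=2E+O\big(\sqrt{RE}\big).
\]
Moreover $Q(\eta u)\le CE$ when $f$ is nondecreasing. Hence
\begin{equation}\label{eq:idea2}
0\le Q\big(\eta\,(x\cdot\nabla u-\alpha u)\big)\le(2\alpha E-R)-4\alpha E+C\alpha\sqrt{RE}+C\alpha^2E\le-\alpha E
\end{equation}
for small $\alpha$. Thus $E$ is bounded by the omitted lower order terms. The expression $x\cdot\nabla u-\alpha u$ is familiar from scale-invariant equations, where $\alpha$ is dictated by the nonlinearity. Here $\alpha$ is a free parameter, and \eqref{eq:idea2} is the main new point of the paper.

For the global gradient bound we keep two ideas from \cite[Section 5]{CFRS}: the test function $|\nabla u|-N\cdot\nabla u$, where $N$ extends the unit normal, and a Pohozaev identity. We use them once, in the whole of $\Omega$ and with no cut-off. The boundary terms in the stability inequality then cancel exactly, and nothing has to be flattened or regularized.

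\subsection{Structure of the paper}
Sections \ref{sec:int-grad} and \ref{sec:int-hold} prove Theorem \ref{thm:int}. Sections \ref{sec:glob-grad} and \ref{sec:glob-hold} prove Theorem \ref{thm:glob}, and Section \ref{sec:weak} deduces Corollary \ref{cor:weak}. The appendix recalls three classical facts.

\section{Interior $W^{1,q}$ estimate}\label{sec:int-grad}

We shall work in one of two settings:
\begin{itemize}
\item[(I)] $\Omega=B_1$, $f\ge0$ is locally Lipschitz, and $u$ is a $C^2$ stable solution in a neighborhood of $\overline B_1$;
\item[(G)] $\Omega$, $f$, and $u$ are as in Theorem \ref{thm:glob}.
\end{itemize}
Since $u(y+\rho\,\cdot)$ is a stable solution for the nonlinearity $\rho^2f$, estimates in setting (I) can be translated and rescaled. Constants denoted by $C_n$ depend only on $n$. Constants denoted by $C$, and those implicit in $O(\cdot)$, may depend also on $\Omega$, so they are dimensional in setting (I). Integrals are over $\Omega$ unless otherwise indicated, and subscripts on $u$ denote partial derivatives.

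Set $L:=\Delta+f'_-(u)$ and
\[
Q(\varphi,\psi):=\int\big(\nabla\varphi\cdot\nabla\psi-f'_-(u)\varphi\psi\big),\qquad Q(\varphi):=Q(\varphi,\varphi).
\]
As $f'_-(u)$ is bounded, stability means that $Q\ge0$ on $W^{1,2}_0(\Omega)$. By Lemma \ref{lem:reg}, $u$ belongs to $C^2(\overline\Omega)$ and to $W^{3,p}(\Omega)$ for all $p<\infty$, and $Lu_i=0$ a.e. Therefore, for every $C^2$ vector field $X$,
\begin{equation}\label{eq:LX}
L(X\cdot\nabla u)=2\sum_{i,j}\partial_iX^j\,u_{ij}+\Delta X\cdot\nabla u.
\end{equation}
Expanding the gradients, one also sees that
\begin{equation}\label{eq:prod}
Q(\varphi\eta)=Q(\varphi,\varphi\eta^2)+\int\varphi^2|\nabla\eta|^2.
\end{equation}

Finally, let
\[
v:=|\nabla u|,\qquad\A:=\big(|D^2u|^2-|\nabla v|^2\big)^{1/2}.
\]
The function $v$ is Lipschitz, so $\A$ is defined a.e. Since $\sum_iu_i\nabla u_i=v\nabla v$, for every Lipschitz function $\eta$ we have
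\begin{equation}\label{eq:SZid}
Q(v\eta)=\sum_iQ(u_i\eta)-\int\A^2\eta^2.
\end{equation}

\begin{lemma}\label{lem:point}
In both settings,
\begin{equation}\label{eq:point}
|\nabla(v^2)|\le2v|D^2u|\le-\dv(v\nabla u)+C_n\,v\A\qquad\text{a.e. in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
All the terms vanish a.e. in $\{v=0\}$. At a point where $v>0$, choose coordinates with $\nabla u=v\,e_n$. Then $\partial_iv=u_{in}$, which gives the first inequality and
\[
\dv(v\nabla u)=v(u_{nn}+\Delta u),\qquad\A^2=\sum_{i}\sum_{j<n}u_{ij}^2.
\]
Thus every entry of $D^2u$ other than $u_{nn}$ is bounded by $\A$. Consequently $|u_{nn}-\Delta u|\le C_n\A$ and $|D^2u|\le|\Delta u|+C_n\A$. Since $\Delta u\le0$, we obtain $2|D^2u|\le-(u_{nn}+\Delta u)+C_n\A$.
\end{proof}

The next result contains \eqref{eq:int-grad}, and also the control of the gradient by its radial part.

\begin{proposition}\label{prop:int-grad}
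In setting {\rm(I)},
\[
\|\nabla u\|_{L^q(B_{1/2})}\le Cm,\qquad\text{where}\quad m:=\min\big\{\|u\|_{L^1(B_1)},\,\|x\cdot\nabla u\|_{L^1(B_1)}\big\}.
\]
\end{proposition}

\begin{proof}
The result follows by combining the two steps below.

\step{1}{We show that $\|v\|_{L^q(B_{1/2})}\le C\|v\|_{L^1(B_{2/3})}$.}

Take $\zeta\in C_c^\infty(B_{2/3})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$, and let $\eta:=\zeta^{n+1}$. By \eqref{eq:prod} and $Lu_i=0$ we have $Q(u_i\eta)=\int u_i^2|\nabla\eta|^2$. Since $Q(v\eta)\ge0$, \eqref{eq:SZid} yields the inequality of \cite{SZ},
\[
\int\A^2\eta^2\le\int v^2|\nabla\eta|^2.
\]
Multiplying \eqref{eq:point} by $\eta^2$ and integrating by parts, we deduce that
\[
\int|\nabla(v^2\eta^2)|\le2\int v^2|\nabla(\eta^2)|+C\int v\A\,\eta^2\le C\int v^2\big(\eta^2+|\nabla\eta|^2\big)\le C\int v^2\zeta^{2n}.
\]
We apply the Sobolev inequality to $v^2\eta^2$, and then H\"older's inequality to the product $v\zeta^n=(v\eta)^{\frac n{n+1}}v^{\frac1{n+1}}$, noting that $\frac12=\frac n{n+1}\cdot\frac1q+\frac1{n+1}$. This gives
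\[
\|v\eta\|_{L^q}\le C\|v\zeta^n\|_{L^2}\le C\|v\eta\|_{L^q}^{\frac n{n+1}}\|v\|_{L^1(B_{2/3})}^{\frac1{n+1}},
\]
that is, $\|v\eta\|_{L^q}\le C\|v\|_{L^1(B_{2/3})}$.

\step{2}{We show that $\|v\|_{L^1(B_{2/3})}\le Cm$.}

Take a radial function $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{3/4}$, and let $\mu:=-\chi\Delta u\ge0$. Since $\nabla\chi$ is a bounded multiple of $x$,
\[
\|\mu\|_{L^1}=-\int u\,\Delta\chi=\int\nabla\chi\cdot\nabla u\le Cm.
\]
The fundamental solution of $-\Delta$ belongs to $W^{1,1}(B_2)$, so its convolution $P$ with $\mu$ satisfies $\|P\|_{W^{1,1}(B_1)}\le Cm$.

The functions $h:=u-P$ and $g:=x\cdot\nabla h$ are harmonic in $B_{3/4}$, and at least one of them has $L^1(B_{3/4})$ norm bounded by $Cm$. By interior estimates, one of $|\nabla h|$ and $|\nabla g|$ is bounded by $Cm$ in $B_{2/3}$. But
\[
\nabla h(x)=\int_0^1\frac d{dt}\big(t\,\nabla h(tx)\big)\,dt=\int_0^1\nabla g(tx)\,dt,
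\]
so $|\nabla h|\le Cm$ in $B_{2/3}$ in either case. Since $\nabla u=\nabla P+\nabla h$, the proof is complete.
\end{proof}

\section{Interior $C^\alpha$ estimate: proof of Theorem \ref{thm:int}}\label{sec:int-hold}

We first make one computation that serves both in the interior and at the boundary. Assume that $3\le n\le9$ and $0\in\overline\Omega$. For $0<\alpha\le1/5$, set
\[
a:=n-2+2\alpha,\qquad r:=|x|,\qquad\eta:=r^{-a/2},\qquad\omega:=\eta^2=r^{-a},
\]
\[
E:=\int r^{-a}v^2,\qquad E_1:=\int r^{1-a}v^2,\qquad R:=\int r^{-a-2}|x\cdot\nabla u|^2.
\]
These integrals are finite because $a<n$. Constants are independent of $\alpha$ unless we say otherwise. The quantity $E_1$ is of lower order: since $a>1$, splitting the integral at $r=\delta$ gives
\begin{equation}\label{eq:lower}
E_1\le\delta E+\delta^{1-a}\int v^2\qquad\text{for all }\delta>0.
\end{equation}

Let $X\in C^2(\overline\Omega;\R^n)$ satisfy
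\begin{equation}\label{eq:X}
X=x+O(r^2),\qquad DX={\rm Id}+O(r),\qquad D^2X=O(1).
\end{equation}
We assume that $X$ has compact support in $B_1$ in setting (I), and that $X$ is tangent to $\partial\Omega$ in setting (G). In both cases
\[
\cc:=X\cdot\nabla u=x\cdot\nabla u+O(r^2v)
\]
vanishes on $\partial\Omega$. Let $S={\rm Id}+O(r)$ be the symmetric part of $DX$. By \eqref{eq:LX} we have $L\cc=2\dv(S\nabla u)+O(v)$. Hence, for $\varphi$ vanishing on $\partial\Omega$,
\begin{equation}\label{eq:weak}
Q(\cc,\varphi)=2\int S\nabla u\cdot\nabla\varphi+O\Big(\int v|\varphi|\Big).
\end{equation}

The singularity of the weight at the origin is harmless. It will always multiply a function $w\in C^1(\overline\Omega)$ that vanishes at $0$ and on $\partial\Omega$, such as $w=\cc$. Cutting off in $B_\varepsilon$ changes $w\eta$ by a function whose $W^{1,2}$ norm is at most a multiple of $\varepsilon^{(n-a)/2}$, so $w\eta\in W^{1,2}_0(\Omega)$. Likewise, in \eqref{eq:weak} with $\varphi=w\omega$, and in all the integrations by parts below, the flux through $\partial B_\varepsilon$ is at most a multiple of $\varepsilon^{n-a}$, and it disappears as $\varepsilon\to0$.

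The following is a version of \cite[Lemmas 2.1 and 6.2]{CFRS}. It is the only place where $n\le9$ is needed.

\begin{lemma}\label{lem:dil}
In both settings, $Q(\cc\eta)\le2\alpha E-R+CE_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:prod} and \eqref{eq:weak} with $\varphi=\cc\,\omega$,
\[
Q(\cc\eta)=\int\cc^2|\nabla\eta|^2+2\int\cc\,S\nabla u\cdot\nabla\omega+2\int\omega\,S\nabla u\cdot\nabla\cc+O(E_1).
\]
Since $|\nabla\eta|^2=\frac{a^2}4r^{-a-2}$ and $\nabla\omega=-ar^{-a-2}x$, the first two terms add up to $\big(\frac{a^2}4-2a\big)R+O(E_1)$. For the third one, we differentiate $\cc$ and use \eqref{eq:X} to get
\[
2S\nabla u\cdot\nabla\cc=2v^2+X\cdot\nabla(S\nabla u\cdot\nabla u)+O(rv^2).
\]
Now $\dv(\omega X)=(n-a)\omega+O(r\omega)$, and $X$ has no normal component on $\partial\Omega$. Integrating by parts, the third term equals $\big(2-(n-a)\big)E+O(E_1)$. Altogether,
\[
Q(\cc\eta)=2\alpha E-\frac{a(8-a)}4R+O(E_1).
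\]
It remains to note that $1\le a\le37/5$, so that $a(8-a)\ge4$.
\end{proof}

\begin{proposition}\label{prop:int-mor}
Let $3\le n\le9$. There is a dimensional constant $\alpha_1\in(0,1/5]$ such that, in setting {\rm(I)} and for $0<\alpha\le\alpha_1$,
\[
\int_{B_1}|x|^{-a}|\nabla u|^2\le C\int_{B_1}|\nabla u|^2.
\]
\end{proposition}

\begin{proof}
For $0<\rho\le1$, Proposition \ref{prop:int-grad} applied to $u(\rho\,\cdot)$ and H\"older's inequality give
\[
\int_{B_{\rho/2}}v^2\le C\rho^{-2}\int_{B_\rho}|x\cdot\nabla u|^2.
\]
We multiply by $\rho^{-a-1}$ and integrate over $\rho\in(0,1)$. By Fubini's theorem,
\[
\int_{B_{1/2}}\big((2r)^{-a}-1\big)v^2\le CR,\qquad\text{and hence}\qquad E\le CR+C\int v^2.
\]
On the other hand, take $X=\chi x$, with $\chi$ as in the proof of Proposition \ref{prop:int-grad}. Stability and Lemma \ref{lem:dil} give $R\le2\alpha E+CE_1$. Thus, by \eqref{eq:lower},
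\[
E\le C(\alpha+\delta)E+C(1+\delta^{1-a})\int v^2,
\]
and we conclude by taking $\alpha_1$ and $\delta$ small.
\end{proof}

After rescaling, Proposition \ref{prop:int-mor} shows that if $f\ge0$ and $u$ is a $C^2$ stable solution in a neighborhood of $\overline B_s(y)$, then
\begin{equation}\label{eq:decay}
\int_{B_\rho(y)}v^2\le C_n\Big(\frac\rho s\Big)^a\int_{B_s(y)}v^2\qquad\text{for }0<\rho\le s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Considering $u(\lambda\,\cdot)$ and letting $\lambda\uparrow1$, we may assume that we are in setting (I). Then \eqref{eq:int-grad} follows from Proposition \ref{prop:int-grad}.

If $n\le2$ then $q>n$, and \eqref{eq:int-hold} follows from \eqref{eq:int-grad} by the Sobolev embedding. If $3\le n\le9$, let $\alpha=\alpha_1$, $y\in\overline B_{1/2}$, and $\rho\le1/4$. By \eqref{eq:decay} and Proposition \ref{prop:int-grad} in $B_{1/2}(y)$,
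\[
\int_{B_\rho(y)}v^2\le C\rho^a\int_{B_{1/4}(y)}v^2\le C\rho^{n-2+2\alpha}\|u\|_{L^1(B_1)}^2.
\]
Morrey's Lemma \ref{lem:morrey} now gives \eqref{eq:int-hold}.
\end{proof}

\section{Global $W^{1,q}$ estimate}\label{sec:glob-grad}

From now on we are in setting (G). The signed distance to $\partial\Omega$, taken positive in $\Omega$, is of class $C^3$ near $\partial\Omega$; see \cite[Section 14.6]{GT}. Fix $d\in C^3_c(\R^n)$ that agrees with it near $\partial\Omega$, and let $N:=\nabla d$. On $\partial\Omega$, the vector $N$ is the inner unit normal and
\begin{equation}\label{eq:N}
\nabla u=vN,\qquad(N\cdot\nabla)N=0.
\end{equation}
The first identity holds because $u\ge0$, by the maximum principle. The second holds because $|\nabla d|=1$ near $\partial\Omega$.

\begin{proposition}\label{prop:glob-grad}
In setting {\rm(G)}, $\|\nabla u\|_{L^q(\Omega)}\le C\|u\|_{L^1(\Omega)}$.
\end{proposition}

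\begin{proof}
Let $w:=N\cdot\nabla u$, so that $w=v$ on $\partial\Omega$.

\step{1}{We show that $\int_{\partial\Omega}v^2\le C\int v^2$.}

By the equation,
\[
\dv\big(v^2N-2w\nabla u-2F(u)N\big)=\big(v^2-2F(u)\big)\dv N-2D^2d\,\nabla u\cdot\nabla u.
\]
By \eqref{eq:N}, the outward flux of this vector field is $\int_{\partial\Omega}v^2$. Since $f$ is nonnegative and nondecreasing, $0\le F(u)\le uf(u)$. As $\int uf(u)=\int v^2$, the claim follows.

\step{2}{We show that $\int\A^2\le C\int\big(v|D^2u|+v^2\big)$.}

The function $v-w$ is Lipschitz and vanishes on $\partial\Omega$. By stability and \eqref{eq:SZid} with $\eta\equiv1$,
\[
0\le Q(v-w)=\sum_iQ(u_i)-\int\A^2+Q(w,w-2v).
\]
We use Green's formula $Q(\varphi,\psi)=-\int\psi L\varphi-\int_{\partial\Omega}\psi\,N\cdot\nabla\varphi$. By \eqref{eq:N}, on $\partial\Omega$ we have $N\cdot\nabla w=u_{NN}$, where $u_{NN}:=D^2u\,N\cdot N$. Therefore
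\[
\sum_iQ(u_i)=-\int_{\partial\Omega}v\,u_{NN},\qquad Q(w,w-2v)=\int(2v-w)Lw+\int_{\partial\Omega}v\,u_{NN}.
\]
The boundary terms cancel, and so $\int\A^2\le\int(2v-w)Lw$. Finally, $|w|\le Cv$, and $|Lw|\le C(|D^2u|+v)$ by \eqref{eq:LX}.

\step{3}{Conclusion.}

Integrating \eqref{eq:point} over $\Omega$, and then using Steps 1 and 2 and Young's inequality, we get
\[
2\int v|D^2u|\le\int_{\partial\Omega}v^2+C\int v\A\le\int v|D^2u|+C\int v^2.
\]
Hence $\|v^2\|_{W^{1,1}(\Omega)}\le C\int v^2$, and the Sobolev inequality gives
\begin{equation}\label{eq:q2}
\|v\|_{L^q(\Omega)}\le C\|v\|_{L^2(\Omega)}.
\end{equation}
Let $\Omega_\delta:=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$. By H\"older's inequality and \eqref{eq:q2},
\[
\int_{\Omega_\delta}v^2\le C|\Omega_\delta|^{1/n}\int v^2\le\frac12\int v^2
\]
for some $\delta>0$ depending only on $\Omega$. Covering $\Omega\setminus\Omega_\delta$ by finitely many balls and using \eqref{eq:int-grad} in each of them, we obtain
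\[
\int v^2\le2\int_{\Omega\setminus\Omega_\delta}v^2\le C\|u\|_{L^1(\Omega)}^2.
\]
Together with \eqref{eq:q2}, this proves the proposition.
\end{proof}

\section{Boundary $C^\alpha$ estimate, and proof of Theorem \ref{thm:glob}}\label{sec:glob-hold}

We now make \eqref{eq:idea2} precise, in the notation of Section \ref{sec:int-hold}. Nothing from Proposition~\ref{prop:int-grad} or Proposition~\ref{prop:glob-grad} enters the next proof.

\begin{proposition}\label{prop:bdry-mor}
Let $3\le n\le9$. There is a dimensional constant $\alpha_2\in(0,1/5]$ such that, in setting {\rm(G)} and for $0<\alpha\le\alpha_2$,
\[
\int_\Omega|x-z|^{-a}|\nabla u|^2\le C_\alpha\int_\Omega|\nabla u|^2\qquad\text{for all }z\in\partial\Omega,
\]
where $C_\alpha$ depends only on $\Omega$ and $\alpha$.
\end{proposition}

\begin{proof}
After a translation, $z=0$. We choose
\[
X:=x+(d-x\cdot N)N.
\]
On $\partial\Omega$ we have $X\cdot N=d=0$. The function $d-x\cdot N$ vanishes at the origin and has gradient $-D^2d\,x$. Hence \eqref{eq:X} holds, with constants independent of $z$. Define
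\[
H:=\int r^{-a}\Big(v^2+\frac{u^2}{r^2}\Big),\qquad H_1:=\int r^{1-a}\Big(v^2+\frac{u^2}{r^2}\Big).
\]
These are finite, since $u\in C^1(\overline\Omega)$ and $u(0)=0$. Note that $E_1\le H_1$.

\step{1}{We show that, for every $\delta\in(0,1)$,
\begin{equation}\label{eq:hardy}
H\le C_nE+C\int v^2\qquad\text{and}\qquad H_1\le\delta H+C\delta^{-a-1}\int v^2.
\end{equation}}

There is $r_0>0$, depending only on $\Omega$, such that for $\rho<r_0$ the set $\partial B_\rho\setminus\Omega$ contains a spherical cap of angular radius $\pi/4$. Extending $u$ by zero, the Poincar\'e inequality on the sphere gives $\int_{\partial B_\rho}u^2\le C_n\rho^2\int_{\partial B_\rho}v^2$ for a.e. $\rho<r_0$. We multiply by $\rho^{-a-2}$ and integrate in $\rho$. In the region $\{r\ge r_0\}$ we use instead that $\int u^2\le C\int v^2$. This proves the first bound. The second follows by splitting the integral at $r=\delta$ and using again $\int u^2\le C\int v^2$.

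\step{2}{We show that
\begin{equation}\label{eq:cross}
Q(\cc\eta,u\eta)\ge2E-C_n\sqrt{RH}-CH_1.
\end{equation}}

Expanding the gradients and then integrating by parts the term containing $\nabla\cc$, we find
\begin{align*}
Q(\cc\eta,u\eta)-Q(\cc,u\omega)&=\int\Big(\tfrac12\nabla\omega\cdot(\cc\nabla u-u\nabla\cc)+\cc\,u|\nabla\eta|^2\Big)\\
&=\int\cc\,\Big(\nabla\omega\cdot\nabla u+u\big(\tfrac12\Delta\omega+|\nabla\eta|^2\big)\Big).
\end{align*}
The last integrand is bounded in absolute value by $C_n|\cc|\,r^{-a-1}(v+|u|/r)$, and $|\cc|\le|x\cdot\nabla u|+Cr^2v$. By the Cauchy--Schwarz inequality, the integral is at most $C_n\sqrt{RH}+CH_1$ in absolute value.

On the other hand, \eqref{eq:weak} with $\varphi=u\omega$ and $S={\rm Id}+O(r)$ give
\[
Q(\cc,u\omega)=2E-2a\int r^{-a-2}\,u\,(x\cdot\nabla u)+O(H_1).
\]
The integral here is at most $\sqrt{RH}$ in absolute value, and \eqref{eq:cross} follows.

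\step{3}{Conclusion.}

Since $f$ is nondecreasing, $f'_-\ge0$ and therefore
\[
Q(u\eta)\le\int|\nabla(u\eta)|^2\le C_nH.
\]
We test the stability inequality with $(\cc-\alpha u)\eta\in W^{1,2}_0(\Omega)$. By Lemma \ref{lem:dil} and \eqref{eq:cross},
\begin{align*}
0&\le Q(\cc\eta)-2\alpha\,Q(\cc\eta,u\eta)+\alpha^2Q(u\eta)\\
&\le2\alpha E-R-4\alpha E+C_n\alpha\sqrt{RH}+C_n\alpha^2H+CH_1\\
&\le-2\alpha E+C_n\alpha^2H+CH_1,
\end{align*}
where in the last line we used $C_n\alpha\sqrt{RH}\le R+C_n^2\alpha^2H/4$. Thus $E\le C_n\alpha H+C\alpha^{-1}H_1$. Combining this with \eqref{eq:hardy}, we arrive at
\[
H\le\Big(C_n\alpha+\frac{C\delta}\alpha\Big)H+\frac{C\delta^{-a-1}}\alpha\int v^2.
\]
We choose $\alpha_2$ with $C_n\alpha_2\le1/4$, and then $\delta$ with $C\delta/\alpha\le1/4$. This gives $E\le H\le C_\alpha\int v^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
The bound \eqref{eq:glob-grad} is Proposition \ref{prop:glob-grad}. For $n\le2$ it implies \eqref{eq:glob-hold}, by the Sobolev embedding.

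Let $3\le n\le9$ and $\alpha:=\min\{\alpha_1,\alpha_2\}$, and extend $u$ by zero outside $\Omega$. Propositions \ref{prop:bdry-mor} and \ref{prop:glob-grad} give
\begin{equation}\label{eq:final}
\int_{B_\rho(y)}v^2\le C\rho^a\|u\|_{L^1(\Omega)}^2\qquad\text{for all }\rho>0
\end{equation}
when $y\in\partial\Omega$. Now let $y\in\Omega$, let $z\in\partial\Omega$ be a nearest boundary point, and set $s:=|y-z|/2$. If $\rho\ge s$ then $B_\rho(y)\subset B_{3\rho}(z)$, so \eqref{eq:final} holds for $y$ as well. If $\rho<s$, it follows from the case $\rho=s$ and \eqref{eq:decay}. Thus \eqref{eq:final} holds for all $y\in\overline\Omega$, and Lemma \ref{lem:morrey} gives \eqref{eq:glob-hold}.
\end{proof}

\section{Weak solutions: proof of Corollary \ref{cor:weak}}\label{sec:weak}

Since Theorem \ref{thm:glob} does not require convexity, one truncation of $f$ can replace the approximation theorem invoked in \cite{CFRS}. The comparison in Step 2 is a standard use of convexity; see \cite{BV,Dup} and \cite[Proposition 4.2]{CFRS}.

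\begin{proof}[Proof of Corollary \ref{cor:weak}]
By the weak maximum principle, $u\ge0$. Let $C_0$ be the constant in \eqref{eq:glob-hold}, and fix $k>C_0\|u\|_{L^1(\Omega)}$.

\step{1}{We construct a classical solution $w$ of \eqref{eq:PDE}, vanishing on $\partial\Omega$, with $w\le\min\{u,k\}$.}

The function $g(t):=f(\min\{t,k\})$ is bounded, Lipschitz, nonnegative, and nondecreasing, with $g\le f$ and $g'_-\le f'_-$. Let $w_0:=0$, and let $w_{j+1}\in W^{1,2}_0(\Omega)$ solve $-\Delta w_{j+1}=g(w_j)$. By induction and the weak maximum principle, $w_j\le w_{j+1}\le u$. The $w_j$ are bounded in $W^{2,p}(\Omega)$ for every $p<\infty$. Hence they converge to a solution $w\in C^0(\overline\Omega)\cap C^2(\Omega)$ of $-\Delta w=g(w)$, with $0\le w\le u$ in $\Omega$ and $w=0$ on $\partial\Omega$.

As $f$ is convex, $g'_-(w)\le f'_-(w)\le f'_-(u)$, so $w$ is stable. Theorem \ref{thm:glob} gives $w\le C_0\|w\|_{L^1(\Omega)}<k$. In particular $g(w)=f(w)$.

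\step{2}{We show that $u$ is bounded, and conclude.}

Let $\psi:=u-w\ge0$, and take $\varphi_j\in C_c^\infty(\Omega)$ converging to $\psi$ in $W^{1,2}$ and a.e. The functions $\min\{\psi,\varphi_j^+\}$ are bounded, have compact support, and converge to $\psi$ in $W^{1,2}$. Testing $-\Delta\psi=f(u)-f(w)\ge0$ with them gives the first inequality in
\[
\int|\nabla\psi|^2\le\int\big(f(u)-f(w)\big)\psi\le\int f'_-(u)\psi^2\le\int|\nabla\psi|^2.
\]
The second is convexity. The third follows from \eqref{eq:stab} with $\xi=\varphi_j$ and Fatou's lemma.

Thus equality holds throughout, and $f$ is affine on $[w(x),u(x)]$ for a.e. $x$. If $u$ were unbounded, $f$ would be affine on $[k,+\infty)$, contradicting its superlinear growth. So $u$ is bounded, and elliptic regularity gives $u\in C^0(\overline\Omega)\cap C^2(\Omega)$. We can now apply Theorem \ref{thm:glob} to $u$ itself, and bound $\|u\|_{L^1(\Omega)}$ by Lemma \ref{lem:L1}.
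\end{proof}

\appendix

\section{Technical lemmata}

The three facts below are classical. We include their proofs for completeness.

\begin{lemma}\label{lem:reg}
In settings {\rm(I)} and {\rm(G)}, $u\in W^{3,p}(\Omega)$ for every $p<\infty$. In particular $u\in C^2(\overline\Omega)$. Moreover, $Lu_i=0$ a.e.
\end{lemma}

\begin{proof}
We use \cite[Theorems 9.15 and 9.19]{GT}: in a bounded $C^3$ domain, for $k\in\{0,1\}$ and $1<p<\infty$, the solution of Poisson's equation with right-hand side in $W^{k,p}$ and zero boundary values belongs to $W^{k+2,p}$; the corresponding interior statement also holds. Since $f(u)$ is bounded, the case $k=0$ shows that $u$ is Lipschitz up to the boundary. Then so is $f(u)$, and the case $k=1$ gives $u\in W^{3,p}(\Omega)$.

It remains to check that $\nabla(f(u))=f'_-(u)\nabla u$ a.e. At points where $\nabla u=0$ both sides vanish, because $f$ is locally Lipschitz. Near any other point $u$ is one of the coordinates of a $C^1$ chart, so $f$ is differentiable at $u(x)$ for a.e. $x$ and the chain rule applies.
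\end{proof}

\begin{lemma}[Morrey]\label{lem:morrey}
Let $G\subset\R^n$ and $0<\alpha<1$. Let $u$ be continuous and of class $W^{1,2}$ in $U:=\bigcup_{y\in G}B_{1/4}(y)$, and assume that
\[
\int_{B_\rho(y)}|\nabla u|^2\le K^2\rho^{n-2+2\alpha}\qquad\text{for all }y\in G\text{ and }0<\rho\le1/4.
\]
Then $\|u\|_{C^\alpha(G)}\le C\big(K+\|u\|_{L^1(U)}\big)$, with $C$ depending only on $n$ and $\alpha$.
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, the average of $u$ on $B_\rho(y)$ differs by at most $CK\rho^\alpha$ from its average on any ball of radius $\rho/2$ contained in $B_\rho(y)$. Summing over dyadic radii, it differs from $u(y)$ by at most $CK\rho^\alpha$. The choice $\rho=1/4$ gives the $L^\infty$ bound. The choice $\rho=2|y-y'|$ gives $|u(y)-u(y')|\le CK|y-y'|^\alpha$ for $y,y'\in G$ with $|y-y'|\le1/8$.
\end{proof}

\begin{lemma}\label{lem:L1}
Let $\Omega$ be a bounded $C^3$ domain with first Dirichlet eigenvalue $\lambda_1$. Let $f\ge0$ be locally Lipschitz, with $f(t)\ge2\lambda_1t-B$ for $t\ge0$. Then every solution $u\in C^0(\overline\Omega)\cap C^2(\Omega)$ of \eqref{eq:PDE} that vanishes on $\partial\Omega$ satisfies $\|u\|_{L^1(\Omega)}\le CB$, with $C$ depending only on $\Omega$.
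\end{lemma}

\begin{proof}
We have $u\ge0$. If $\phi>0$ is the first eigenfunction, normalized by $\int\phi=1$, then
\[
\int f(u)\phi=\lambda_1\int u\phi\le\frac12\int f(u)\phi+\frac B2,
\]
so $\int f(u)\phi\le B$. Let $\tau$ solve $-\Delta\tau=1$ in $\Omega$, with $\tau=0$ on $\partial\Omega$. By Hopf's lemma $\tau\le C\phi$, and hence $\int u=\int f(u)\tau\le CB$.
\end{proof}

\end{document}
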